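\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\mQ}{\mathsf{Q}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\sg}[1]{\langle #1\rangle}
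\newcommand{\val}{\operatorname{val}}

\title{Fluctuations and range of the local limit of random cubic planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cubic planar graphs, local convergence, central limit theorem, subgraph counts}

\begin{document}

\begin{abstract}
Stufler showed that the uniform connected cubic planar graph $\mC_n$ has a quenched local limit, the uniform infinite cubic planar graph. We determine the speed of this convergence and the radii for which it holds. For every fixed radius, the joint moment generating function of the neighbourhood counts admits a quasi-power expansion. We deduce central and local limit theorems and exponential concentration, and we characterise the statistics with vanishing variance. In particular, the number of copies of any fixed connected graph is asymptotically normal, unless it is deterministic. We also prove that quenched convergence holds for neighbourhoods of radius $r_n$ if and only if $r_n=o(n^{1/4})$.
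\end{abstract}

\maketitle

\section{Introduction}

For even $n\ge4$, let $\mC_n$ be uniformly distributed on the simple connected cubic planar graphs with vertex set $\{1,\dots,n\}$. These graphs were enumerated in~\cite{BKLM,NRR}. We write $U_k(G,v)$ for the rooted subgraph of $G$ induced by the vertices within distance $k$ of $v$. Let $\fU_k$ be the finite set of isomorphism classes of rooted simple graphs of maximum degree at most $3$ in which every vertex is within distance $k$ of the root. For $H\in\fU_k$, let $N_H$ count the vertices $v$ with $U_k(\mC_n,v)\simeq H$. Stufler~\cite[Thm.~1.1]{St} constructed the Uniform Infinite Cubic Planar Graph $\hat\mC$ and proved that, for fixed $k$,
\begin{equation}\label{eq:lln}
N_H/n\longrightarrow p_H:=\PP(U_k(\hat\mC)\simeq H)\qquad\text{in probability.}
\end{equation}
We address two questions that this leaves open: how large is the error, and how fast may $k$ grow with $n$?

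Fluctuations were known for a few particular statistics. Noy, Requil\'e and Ru\'e~\cite{NRR} proved asymptotic normality for the number of triangles in a random cubic planar graph, and for two families of almost cubic subgraphs, called cherries and bricks. They point out that their method does not reach cycles of length four, the difficulty being that copies overlap. For uniform planar \emph{maps}, pattern counts are asymptotically normal by~\cite{DHW,Ha}. For triangulations this is known for patterns that cannot overlap themselves~\cite{GW,DH}.

Our first main result covers all local statistics of $\mC_n$ simultaneously. For $t\colon\fU_k\to\mathbb C$ we set $\|t\|=\max_H|t(H)|$ and
\[
X_t(G)=\sum_{v\in G}t(U_k(G,v)).
\]

\begin{theorem}\label{te:main}
For each $k\ge0$ there are $t_0>0$ and analytic functions $\Lambda,B$ on $\{t\in\mathbb C^{\fU_k}:\|t\|<t_0\}$, vanishing at $0$, such that uniformly on this set
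\[
\EE\big[e^{X_t(\mC_n)}\big]=e^{n\Lambda(t)+B(t)}\big(1+O(1/n)\big).
\]
\end{theorem}

Let $N=(N_H)_{H\in\fU_k}$ and $p=(p_H)_{H\in\fU_k}$, and let $\Sigma$ be the Hessian of $\Lambda$ at $0$. For $f\colon\fU_k\to\mathbb R$ put $\mu_f=f^{\top}p$ and $\sigma_f^2=f^{\top}\Sigma f$.

\begin{corollary}\label{co:laws}
Fix $k\ge0$.
\begin{enumerate}
\item[(a)] For a uniform vertex $v_n$ and suitable constants $b_H$,
\[\PP(U_k(\mC_n,v_n)\simeq H)=p_H+b_H/n+O(n^{-2}).\]
\item[(b)] The vector $(N-np)/\sqrt n$ converges in distribution, with all moments, to $\mathcal N(0,\Sigma)$. If $\sigma_f>0$, then $(X_f(\mC_n)-\mu_fn)/(\sigma_f\sqrt n)$ has Kolmogorov distance $O(n^{-1/2})$ from the standard normal law.
\item[(c)] There are $c,C>0$ with $\PP(\|N-np\|\ge s)\le Ce^{-cs^2/n}$ for all $n$ and all $s\ge0$.
\item[(d)] The vector $N/n$ satisfies a large deviation principle on $\mathbb R^{\fU_k}$ with speed $n$. The rate function is convex and vanishes only at $p$.
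\end{enumerate}
\end{corollary}

The next result shows that the limit in (b) degenerates only for deterministic reasons. In particular, $n^{-1/2}$ is the exact order of the error in~\eqref{eq:lln}.

\begin{theorem}\label{te:var}
Let $f\colon\fU_k\to\mathbb R$.
\begin{enumerate}
\item[(a)] We have $\sigma_f=0$ if and only if $X_f(G)-\mu_f|G|$ is bounded over all simple connected cubic planar graphs $G$.
\item[(b)] We have $\sigma_f>0$ if $X_f=N_H$ with $k\ge1$ and $p_H>0$. The same is true if $X_f$ counts the copies of a connected planar graph of maximum degree at most $3$ that is neither cubic nor a star $K_{1,j}$, $0\le j\le3$.
\item[(c)] If $f$ is integer-valued and $\sigma_f>0$, there are integers $d_f\ge1$ and $a_n$ such that $X_f(\mC_n)\in a_n+d_f\mathbb Z$ with probability $1-O(e^{-cn})$, and uniformly for $j\in a_n+d_f\mathbb Z$
\[
\PP(X_f(\mC_n)=j)=\frac{d_f}{\sigma_f\sqrt{2\pi n}}\exp\Big(-\frac{(j-\mu_fn)^2}{2\sigma_f^2n}\Big)+O(1/n).
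\]
\end{enumerate}
\end{theorem}

The number of stars in $\mC_n$ is deterministic, and the other connected graphs excluded in (b) do not occur in $\mC_n$ for large $n$. So (b) settles all connected subgraph counts, including cycles of every length.

Our second main result gives the exact range of radii.

\begin{theorem}\label{te:range}
Let $v_n,v_n'$ be independent uniform vertices of $\mC_n$, and let $\hat\mC'$ be an independent copy of $\hat\mC$. If $r=r_n=o(n^{1/4})$, then
\[
d_{\mathrm{TV}}\Big(\big(U_r(\mC_n,v_n),U_r(\mC_n,v_n')\big),\big(U_r(\hat\mC),U_r(\hat\mC')\big)\Big)\to0 .
\]
Consequently, for arbitrary sets $\mathcal A_n\subset\fU_{r_n}$,
\[
\tfrac1n\#\{v:U_{r_n}(\mC_n,v)\in\mathcal A_n\}-\PP(U_{r_n}(\hat\mC)\in\mathcal A_n)\to0\qquad\text{in probability.}
\]
Both conclusions fail whenever $\limsup r_n/n^{1/4}>0$.
\end{theorem}

The scale $n^{1/4}$ is that of the convergence of $\mC_n$ to the Brownian sphere~\cite{AFL,St2}. A one-point comparison at this scale was proved for quadrangulations by Curien and Le Gall~\cite{CLG}.

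We do not determine the largest domain on which Theorem~\ref{te:main} holds, and we give no closed formula for $\Sigma$.

\subsection*{Summary of proof strategy}

\paragraph*{First part.} Section~\ref{sec:maps} concerns planar maps. We recall the formula for maps with weighted vertices~\cite{Ey} and show that its derivatives in the two auxiliary parameters have rank at most two. We remove small edge cuts by tuning the weights of degrees one and two, in the spirit of~\cite{BG}. This also yields a formula for simple triangulations with two holes, from which we obtain the analogue of Theorem~\ref{te:range} for $3$-connected graphs.

\paragraph*{Second part.} In Section~\ref{sec:graphs} we express cubic planar networks as signed sums over unconstrained planar maps. The identity holds between formal sums of graphs, so it is compatible with any statistic. A polymer expansion replaces overlapping neighbourhoods by disjoint subgraphs with small weights. These are absorbed into vertex weights by a gasket decomposition, an idea developed for loop models and stuffed maps in~\cite{BBG,Bor}. A contraction argument then leaves four scalar equations, and the rank-two property shows that their $3/2$-singularity survives the perturbation.

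\subsection*{Notation}
Limits in $n$ are taken along even integers. The letters $c,C$ denote positive constants that may change from line to line. We use $o_p$ and $O_p$ for orders in probability, and $d_{\mathrm{TV}}$ for total variation distance. We set $\tau=27/256$.

\section{Planar maps and simple triangulations}\label{sec:maps}

\subsection{Maps with weighted vertices}

Let $F_\ell$ be the generating series of rooted planar maps whose root vertex has degree $\ell$, with weight $g_j$ for each other vertex of degree $j\ge1$. Thus $F_0=1$.

For parameters $R,S$ put $\zeta(u)=u+S+R/u$. For a function $\varphi$ write $\varphi_i=[u^i]\varphi(\zeta(u))$, so that $\varphi_{-i}=R^i\varphi_i$. Given $\psi(y)=\sum_{j\ge3}g_jy^{j-1}$, define
\[
\omega(u)=u^{-1}-\sum_{i\ge2}R^i\psi_iu^{-i}
\]
and, for polynomials $\varphi$,
\begin{equation}\label{eq:Omega}
\Omega(\varphi)=[u^{-1}]\,\varphi(\zeta)\,\omega\,\zeta'=\varphi_0-R\varphi_2-\sum_{i\ge2}R^i\psi_i(\varphi_{i-1}-R\varphi_{i+1}).
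\end{equation}
We write $\Omega_\ell=\Omega_\ell(R,S,\psi)=\Omega(y^\ell)$. If $|R|<2$ and $|S|<1$, then $\sum_{i\ge0}2^i|[u^i]\zeta^m|\le4^m$. Hence on the domain $|R|<2$, $|S|<1$, $\sum_{j\ge3}4^j|g_j|<65$ the functions $\Omega_\ell$ are analytic and
\begin{equation}\label{eq:Obound}
|\Omega_\ell|\le C^\ell
\end{equation}
for an absolute constant $C$. For $\psi=xy^2$ we have
\begin{equation}\label{eq:Ocubic}
\Omega_1=S-xR^2,\quad \Omega_2=S^2+R-2xSR^2,\quad \Omega_3=S^3+3SR-xR^2(3S^2+2R).
\end{equation}
The following formula is classical, see~\cite[Ch.~3]{Ey}.

\begin{lemma}\label{le:disc}
Let $R,S$ be the formal power series in $(g_j)$ determined by
\begin{equation}\label{eq:RS}
S=\sum_{j\ge1}g_j[u^0]\zeta^{j-1},\qquad R=1+\sum_{j\ge1}g_j[u^{-1}]\zeta^{j-1}.
\end{equation}
Then $\sum_\ell F_\ell\,y^{-\ell-1}=\omega(u)$ for $y=\zeta(u)$, and $F_\ell=\Omega_\ell$.
\end{lemma}

\begin{proof}
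Contracting the root edge gives Tutte's equation
\[
F_\ell=\sum_{i+j=\ell-2}F_iF_j+\sum_jg_jF_{\ell+j-2}\qquad(\ell\ge1),
\]
which determines the $F_\ell$. With $V(y)=y-\sum_jg_jy^{j-1}$ and $F(y)=\sum_\ell F_\ell y^{-\ell-1}$, it says that $VF-F^2$ has no negative powers of $y$. By~\eqref{eq:RS} we have $V(\zeta(u))=\omega(u)+\omega(R/u)$. Hence $V(\zeta)\omega-\omega^2=\omega(u)\omega(R/u)$. This is invariant under $u\mapsto R/u$, so at each order in $(g_j)$ it is a polynomial in $\zeta$. As $\omega=y^{-1}+O(y^{-2})$, we get $F=\omega$. Changing variables in the residue $[y^{-1}]y^\ell F$ gives $\Omega_\ell$.
\end{proof}

\begin{lemma}\label{le:rank}
Let a dot denote a directional derivative in $(R,S)$ with $\psi$ fixed. There are $\alpha,\beta$ such that $\dot\Omega(\varphi)=\alpha\varphi_1+\beta\varphi_2$ for all $\varphi$. In particular, $\dot\Omega_1=\dot\Omega_2=0$ implies $\dot\Omega_\ell=0$ for all $\ell$.
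\end{lemma}

\begin{proof}
Put $\{f\}=\dot f\zeta'-f'\dot\zeta$. Integration by parts gives $\dot\Omega(\varphi)=[u^{-1}]\varphi(\zeta)\{\omega\}$. By the definition of $\omega$, all exponents of $u$ in $\{\omega\}$ are at most $-2$. On the other hand, $\{\psi(\zeta)\}=0$, and all exponents in $\omega+\psi(\zeta)$ are at least $-1$. So all exponents in $\{\omega\}=\{\omega+\psi(\zeta)\}$ are at least $-3$. Thus $\{\omega\}=\alpha u^{-2}+\beta u^{-3}$. Finally, $(\varphi_1,\varphi_2)$ equals $(1,0)$ for $\varphi=y$ and $(2S,1)$ for $\varphi=y^2$.
\end{proof}

\subsection{Edge cuts}\label{sec:cuts}

We use two standard decompositions of rooted maps.

(i) Consider the bridges that are not separated from the root vertex by another bridge. Each of them, together with the part behind it, is an arbitrary map with root degree one, and these parts may be chosen independently.

(ii) A bridgeless map arises in exactly one way from a $3$-edge-connected map by replacing each edge with a bridgeless map of root degree two, split at its root. Here maps with one vertex count as $3$-edge-connected, and a single loop gives the trivial replacement. Indeed, consider the non-empty vertex sets that avoid the root and have exactly two outgoing edges. If two of them intersect or are adjacent, then by submodularity their union is again such a set. The maximal ones are the inserted pieces.

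Consequently, if $F_1=0$, then $F_\ell$ is the sum over $3$-edge-connected maps with an additional weight $F_2$ per edge.

For $p,q\ge3$ let $C_{p,q}(x)$ count simple planar maps with two distinct marked faces, each having a marked corner, that are bounded by cycles of lengths $p$ and $q$. The two cycles may meet. All other faces are triangles and have weight $x$.

\begin{lemma}\label{le:holes}
Let $R=1+x^2R^4$. Then $C_{p,q}$ is a finite non-negative linear combination of terms $x^iR^a$ with $0\le i\le p+q$ and $a\ge1$.
\end{lemma}

\begin{proof}
The Jacobian of $(F_1,F_2)$ with respect to $(g_1,g_2)$ is the identity at $g=0$. So we may choose $g_1,g_2$ as power series in $(g_j)_{j\ge3}$ such that $F_1=0$ and $F_2=1$. By duality, $F_\ell$ then counts simple maps with root face of degree $\ell$ and weight $g_j$ per inner face of degree $j$.

Marking a corner in an inner face of degree $m\ge3$ amounts to applying $m\,\partial/\partial g_m$. Put $\chi=y^m$, so that $\psi$ varies by $\chi'$. We have $\chi'_{i-1}-R\chi'_{i+1}=i\chi_i$. Summation by parts in~\eqref{eq:Omega} and Lemma~\ref{le:rank} show that the total derivative of $\Omega(\varphi)$ is
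\[
\sum_{i\ge3}iR^i\varphi_i\chi_i+\alpha'\varphi_1+\beta'\varphi_2
\]
with $\alpha',\beta'$ independent of $\varphi$. It vanishes for $\varphi=y$ and $\varphi=y^2$, so $\alpha'=\beta'=0$.

Now specialise to $\psi=xy^2$. By~\eqref{eq:Ocubic}, $S=xR^2$ and $R=1+x^2R^4$. For $y=\zeta(1/s)$ we have $F(y)=s-xR^2s^2$. The factorisation $1-\zeta(u)/y=(1-su)(1-Rs/u)/(sy)$ gives $\sum_{\ell\ge1}\ell^{-1}y^{-\ell}[u^i]\zeta^\ell=s^i/i$ for $i\ge1$. Hence the series $\tilde C_{\ell,m}$, defined like $C_{\ell,m}$ but with arbitrary boundaries, satisfy
\[
\sum_{\ell,m}\frac{\tilde C_{\ell,m}}{\ell m}\,y_1^{-\ell}y_2^{-m}=\sum_{i\ge3}\frac{(Rs_1s_2)^i}{i}.
\]
We pass to simple boundaries by the usual substitution, compare~\cite{BGF}. Cut the map at the vertices that the first marked face visits repeatedly, and keep the piece containing the second face. In this piece the first face is bounded by a cycle, and an arbitrary map counted by $\sum_\ell F_\ell$ was removed from each of its corners. Do the same for the second face. This shows that the left-hand side equals $\sum_{p,q}C_{p,q}F(y_1)^pF(y_2)^q/(pq)$. Since $s=F+xR^2s^2$, the coefficient $[F^p]s^i$ is a non-negative multiple of $(xR^2)^{p-i}$ for $i\le p$, and zero otherwise.
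\end{proof}

\subsection{Simple planar triangulations}

Let $\mQ_m$ be uniform among the $q_m\sim c\,m^{-5/2}\tau^{-m}$ rooted simple triangulations with $2m$ faces~\cite{Tu}. We use the following known facts.

First, $\mQ_m$ seen from two independent uniform oriented edges converges locally to two independent copies of the type~III uniform infinite planar triangulation $\hat\mQ$, which is one-ended; see~\cite{AS} and~\cite[Lem.~2.1]{St}.

Second, with distances multiplied by $c\,m^{-1/4}$ and with the degree-biased measure, $\mQ_m$ converges to the Brownian sphere in the Gromov--Hausdorff--Prokhorov sense; see~\cite{AA} and~\cite[Cor.~3.2]{St2}. The Brownian sphere is homeomorphic to the $2$-sphere~\cite{LP} and its measure has no atoms.

\begin{proposition}\label{pro:core}
Let $r=o(m^{1/4})$. In the dual of $\mQ_m$, the $r$-neighbourhoods of two independent uniform oriented edges have size $o_p(m)$. Their joint law is at total variation distance $o(1)$ from that of two independent copies of the $r$-neighbourhood of the root edge in the dual of $\hat\mQ$.
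\end{proposition}

\begin{proof}
Let $o_1,o_2$ be the origins of two independent uniform oriented edges of $\mQ_m$. The ball at $o_i$ is the union of the faces incident to a vertex within distance $r+1$ of $o_i$. It determines the dual $r$-neighbourhood. With high probability the two balls are disjoint. In that case the \emph{hull} $\mathsf A_i$ is the ball at $o_i$ together with all components of its complement that do not contain $o_{3-i}$. The two hulls are disjoint. In $\hat\mQ$ we define the hull by adding the bounded components.

The ball is a $2$-connected plane graph, so a hull is a disc bounded by a cycle. The vertices within distance $r+1$ of $o_i$ are interior and induce a connected graph, and every boundary edge forms a triangle with one of them. A chord of the disc would separate two of these vertices, so there is none. If such a rooted disc $A$ occurs at the root of $\hat\mQ$, then it is the hull there. Let $\pi(A)$ be the probability of this event.

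The hulls have $o_p(m)$ faces. Indeed, in the Brownian sphere three independent points are distinct, and the second and third are joined by a path that stays at positive distance from the first. Approximate this path by finitely many short geodesics in $\mQ_m$. It follows that with high probability the origin of a third uniform oriented edge lies outside $\mathsf A_1$, and likewise for $\mathsf A_2$.

Let $A_1,A_2$ be possible hulls, with perimeters $p,q$ and with $f$ faces in total. As they have no chords, gluing them into the marked faces of a map counted by $C_{p,q}$ always gives a simple triangulation. So the probability that they occur at the two edges without sharing a face is
\[
P_m(A_1,A_2)=\frac{[x^{2m-f}]C_{p,q}(x)}{6m\,q_m}.
\]
For fixed $A_1,A_2$ this tends to $\pi(A_1)\pi(A_2)$, by local convergence. By Lagrange inversion, with $j=m-(f+i)/2$,
\[
[x^{2m-f}]\,x^iR^a=\frac{a}{4j+a}\binom{4j+a}{j}
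=a\Big(\frac43\Big)^a\tau^{-j}\;\frac{\PP(\mathrm{Bin}(4j+a,1/4)=j)}{4j+a}.
\]
The largest point probability of $\mathrm{Bin}(M,1/4)$ is asymptotic to $(3\pi M/8)^{-1/2}$. So if $j\sim m$, the last fraction is at most $(1+o(1))(4m)^{-1}(3\pi m/2)^{-1/2}$, uniformly in $a$. For fixed $a,i,f$ it is asymptotically equal to this bound. Since $i\le p+q\le3f$, Lemma~\ref{le:holes} yields
\[
P_m(A_1,A_2)\le(1+o(1))\lim_{m'\to\infty}P_{m'}(A_1,A_2)=(1+o(1))\,\pi(A_1)\pi(A_2),
\]
uniformly for $f\le\epsilon_mm$, where $\epsilon_m\to0$ is arbitrary. Choose $\epsilon_m$ so that the hulls have at most $\epsilon_mm$ faces with high probability. The one-sided bound then gives $d_{\mathrm{TV}}((\mathsf A_1,\mathsf A_2),\pi\otimes\pi)\to0$.
\end{proof}

\section{Connected cubic planar graphs}\label{sec:graphs}

\subsection{Network decomposition}

A \emph{diagram with $\ell$ legs} is a finite multigraph with $\ell$ numbered vertices of degree one, the \emph{terminals}, all other vertices having degree three. The legs are the edges at the terminals. The size $|\Delta|$ of a diagram is its number of inner, that is non-terminal, vertices. A \emph{series} is a formal linear combination of isomorphism classes of diagrams. A class of diagrams with labelled inner vertices gives the series $\sum\Delta/|\Delta|!$.

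To glue two legs, we delete their terminals and merge the two edges. We use the following operations, extended multilinearly.
\begin{itemize}
\item $\bX\otimes\bX'$ is the disjoint union. If $\bX$ has two legs, $\bX\bX'$ glues its second leg to the first leg of $\bX'$. The unit $\one$ is a single edge.
\item $\rY\bX$ attaches the first two legs of $\bX$ to a new vertex, whose third edge becomes the first leg.
\item If $\bX$ has one leg, $\rL(\bX)$ attaches it to a new vertex carrying two legs.
\item $\Theta(\bX,\bX')$ consists of two new vertices, each carrying a leg, joined in parallel by $\bX$ and $\bX'$. We put $\theta=\Theta(\one,\one)$.
\end{itemize}

A \emph{network} is a connected cubic planar multigraph with an oriented root edge whose deletion leaves a simple graph. We turn it into a diagram by cutting the root edge into two legs. Let $\bD$ be the series of networks whose root edge is not a bridge, and put $\bE=\one+\bD$. Let $\bL,\bP,\bH$ be the series of loop, parallel and polyhedral networks. Let $\bT$ be the series of simple connected planar diagrams with one leg.

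For a two-leg series $\bX$ that is invariant under exchanging the legs, let $\bK(\bX)$ be the following sum over rooted $3$-edge-connected cubic planar maps: split the root vertex into three terminals and replace every edge by $\bX$. These maps are the triple edge and the $3$-connected cubic maps.

The decomposition of networks from~\cite{BKLM,NRR}, see also~\cite[Sec.~3.1]{St}, is bijective. In our notation it reads
\begin{gather}
\bL=\rL(\bT),\qquad \bT=\tfrac12\rY(\bD-\bL+\bT\otimes\bT),\label{eq:T}\\
\bD=(\bL+\bP+\bH)\bE,\qquad 2\bP=\Theta(\bE,\bE)-\theta,\qquad \rY\bK(\bE)=(\Theta(\bE,\bE)+2\bH)\bE.\notag
\end{gather}
The factor $2$ in front of $\bH$ comes from Whitney's theorem. The second line gives
\begin{equation}\label{eq:D}
\bD=\tfrac12\rY\bK(\bE)+(\bL-\tfrac12\theta)\bE.
\end{equation}
The networks that are simple graphs have the series
\begin{equation}\label{eq:simple}
\bD+\bT\otimes\bT-\bL-\bL^2-\Theta(\one,\bD).
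\end{equation}

Let $D_0(x)$ and $T_0(x)$ be the exponential generating functions of $\bD$ and $\bT$. By~\cite{NRR}, the series $D_0$ has radius of convergence $\rho=0.3192\ldots$, and
\begin{equation}\label{eq:known}
D_0(\rho)=0.0115\ldots,\qquad D_0'(\rho)<\infty,\qquad \rho^2(1+D_0(\rho))^3=\tau.
\end{equation}
Moreover, the number $c_n$ of possible values of $\mC_n$ satisfies $c_n\sim c\,n^{-7/2}\rho^{-n}n!$.

We now express $\bD$ through unconstrained maps. Let $\ba_3$ be a single vertex with three legs, and put
\begin{equation}\label{eq:a}
\ba_1=-\rY\bE,\qquad \ba_2=2\rL(\bT)-\theta-(\bD-\bD^2+\bD^3-\cdots).
\end{equation}
Each $\ba_j$ is invariant under permuting its legs and involves only diagrams of positive size. Let $\bW_\ell$ be the following sum over all rooted planar maps with root degree $\ell$ and all other degrees at most three: split the root vertex into $\ell$ terminals and substitute $\ba_j$ for every other vertex of degree $j$.

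\begin{lemma}\label{le:cancel}
We have $\bW_1=0$, $\bW_2=\bE$ and $\bW_3=\bK(\bE)$.
\end{lemma}

\begin{proof}
Distinguishing cases for the other end of the root edge gives
\[
\bW_1=\ba_1+\ba_2\bW_1+\rY\bW_2,\qquad \bW_2=\one+\ba_1\otimes\bW_1+\ba_2\bW_2+\rY\bW_3.
\]
By~\eqref{eq:D} and~\eqref{eq:a},
\[
0=\ba_1+\rY\bE,\qquad \bE=\one+\ba_2\bE+\rY\bK(\bE).
\]
Suppose that $\bW_1$ and $\bW_2-\bE$ vanish in all sizes below $s$. By the decompositions (i) and (ii) of Section~\ref{sec:cuts}, so does $\bW_3-\bK(\bE)$. Each of $\ba_1$, $\ba_2$, $\rY$ increases the size. Subtracting the two displays therefore shows that $\bW_1$ and $\bW_2-\bE$ vanish in size $s$ as well.
\end{proof}

\subsection{Polymers and signatures}

Fix $k$. Let $K$ be a simple connected graph with at least one edge and maximum degree at most three. Call $v\in K$ \emph{deep} if all vertices within distance $k$ of $v$ have degree three, and let $E_v$ be the set of edges incident to those vertices. Define the polymer weight
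\[
w_t(K)=\sum_{I}\prod_{v\in I}\big(e^{t(U_k(K,v))}-1\big),
\]
where $I$ ranges over the sets of deep vertices with $\bigcup_{v\in I}E_v=E(K)$. Put $w_t(K)=0$ if $K$ is not simple.

We identify an edge set with the graph it spans, without isolated vertices. For a simple cubic graph $G$, expand $\prod_v(1+(e^{t(U_k(G,v))}-1))$ and group the terms according to $A=\bigcup_{v\in I}E_v$. This gives
\begin{equation}\label{eq:polymer}
e^{X_t(G)}=\sum_{A\subset E(G)}\ \prod_{K\text{ component of }A}w_t(K).
\end{equation}
Clearly $w_0=0$. Each $E_v$ covers at most $2^{k+3}$ vertices, so $|I|\ge2^{-k-3}|K|$ in every term of $w_t(K)$. Hence for every $\eta\in(0,1)$ there is $t_1>0$ such that
\begin{equation}\label{eq:wbound}
|w_t(K)|\le\eta^{|K|}\qquad\text{for all $K$ and all }\|t\|<t_1.
\end{equation}
We choose $\eta$ in Lemma~\ref{le:contract}, and always assume $\|t\|<t_1$.

A \emph{fragment} with $\ell$ legs is defined like a diagram, except that terminals may be absent, inner vertices may have degree $1$, $2$ or $3$, and every component must contain a terminal. The empty fragment is denoted by $\varnothing$. Let $\cV_\ell$ be the Banach space of sums $v=\sum_\gamma v(\gamma)\gamma$ over fragments, with norm
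\[
\|v\|=\sum_\gamma|v(\gamma)|\,\eta^{|\gamma|}.
\]
Let $\cV_\ell'$ be the closed span of the fragments that have an inner vertex. We identify $\cV_0$ with $\mathbb C$. The \emph{signature} of a diagram is
\[
\sg\Delta=x^{|\Delta|}\sum_{A\subset E(\Delta)}\Big(\prod_Kw_t(K)\Big)\gamma(A).
\]
Here $K$ runs over the components of $A$ without a terminal, and $\gamma(A)$ is the union of the remaining components. By linearity, the signature of a series is a formal power series in $x$.

Two legs of a fragment are glued as follows. If both terminals are absent, nothing happens. If exactly one is absent, the result is zero. If both are present, we merge the edges, and if this creates a component $K$ without terminals we replace it by the factor $w_t(K)$. (Closed loops without vertices never arise below.) With this rule, signatures commute with gluing and with disjoint union. We therefore use the symbols $\rY,\rL,\Theta,\theta,\one,\otimes$ and the product for signatures too.

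By~\eqref{eq:wbound}, gluing and disjoint union are multilinear maps of norm at most one. Being bounded with analytic matrix entries, they are analytic in $t$. Note also that
\begin{equation}\label{eq:vertex}
\|\sg{\ba_3}-x\varnothing\|=7|x|\eta .
\end{equation}

\subsection{A closed system of equations}\label{sec:system}

Write
\[
\sg\bD=D\varnothing+d,\qquad \sg\bT=T\varnothing+b,\qquad a_j=\sg{\ba_j},\qquad W_\ell=\sg{\bW_\ell}(\varnothing),
\]
where $D,T$ are scalars and $d,b$ have coefficients in $\cV_2'$ and $\cV_1'$.

An \emph{island} $J$ is a connected planar map of maximum degree at most three in which some half-edges, the \emph{stubs}, are left unpaired. Stubs count towards the degree. Let $s(f)$ be the number of stubs in the face $f$. To define $\val(J)$, put $a_j$ at every vertex of degree $j$, keep only those fragments whose absent terminals are exactly the stubs, and glue along the edges of $J$. For $j\ge1$ let
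\begin{equation}\label{eq:h}
h_j=\sum_J\val(J)\prod_{f\ne f_0}W_{s(f)},
\end{equation}
summed over the islands with at least one edge that are rooted at a stub whose face $f_0$ satisfies $s(f_0)=j$.

\begin{lemma}\label{le:gasket}
There are power series $R=1+O(x)$ and $S=O(x)$ such that
\begin{equation}\label{eq:W}
W_\ell=\Omega_\ell(R,S,\psi)\quad\text{for all }\ell,\qquad\text{with }\psi(y)=xy^2+\sum_{j\ge3}h_jy^{j-1}.
\end{equation}
Moreover,
\begin{equation}\label{eq:W3}
\sg{\bW_3}=\sum_J\val(J)\prod_fW_{s(f)}.
\end{equation}
Here $J$ ranges over the islands rooted at a half-edge of a vertex of degree three, and in $\val(J)\in\cV_3$ this vertex is split into terminals instead of carrying $a_3$.
\end{lemma}

\begin{proof}
The signature $\sg{\bW_\ell}$ is a sum over maps $M$, with the vectors $a_j$ glued along the edges of $M$. Expand it according to the set of \emph{active} edges of $M$, those at which the glued terminals are present. The vertices and the active edges form disjoint islands, and the inactive half-edges are their stubs. The weight is the product of the values of these islands.

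Consider a face $f$ of an island that does not contain the root vertex in its interior. Collapsing everything outside $f$ to a vertex identifies the possible contents of $f$ with the configurations counted by $W_{s(f)}$. Different faces are filled independently. Applied to the island of the root vertex, this proves~\eqref{eq:W3}.

In $W_\ell$ all edges at the root are inactive. Take each other island that no further island separates from the root. Collapse it to a vertex, together with the contents of all its faces except the one containing the root. The result is an arbitrary rooted planar map. The total weight of everything that collapses to a given vertex of degree $j$ is $g_j=a_j(\varnothing)+h_j$, where $a_j=0$ for $j>3$. Thus $W_\ell=F_\ell(g)$. Since $a_3(\varnothing)=x$, Lemma~\ref{le:disc} gives~\eqref{eq:W}.
\end{proof}

We now regard $x,R,S,D,T$ and $\xi=(d,b,(h_j)_{j\ge3})$ as independent variables, with
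\[
\|\xi\|=\max\Big(\|d\|,\|b\|,\sum_{j\ge3}4^j|h_j|\Big),
\]
and with $(x,R,S,D,T)$ in the domain
\[
\mathcal O=\{|x|<1,\ |R|<2,\ |S|<1,\ |D|<1/4,\ |T|<1\}.
\]
In terms of these variables, define $a_1,a_2$ by~\eqref{eq:a}, then $W_\ell$ by~\eqref{eq:W}, and then $\sg{\bW_3}$ by~\eqref{eq:W3}. For each island we fix once and for all how the legs of $a_j$ are assigned to half-edges, so that no symmetry of $d$ is needed. Following~\eqref{eq:D} and~\eqref{eq:T}, put
\begin{align*}
\Phi_1&=\tfrac12\rY\sg{\bW_3}+\big(\rL(T\varnothing+b)-\tfrac12\theta\big)(\one+D\varnothing+d),\\
\Phi_2&=\tfrac12\rY\big(D\varnothing+d-\rL(T\varnothing+b)+(T\varnothing+b)\otimes(T\varnothing+b)\big).
\end{align*}
Define a linear map $\Pi$ on $\cV_2$ as follows. It fixes fragments containing both terminals and annihilates those without the first terminal. It sends a fragment with only the first terminal to the sum of itself and its copy with the terminals exchanged. As $\bD$ is symmetric, the true signature satisfies $d=\Pi\sg\bD$. Let
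\[
\Psi=\big(\Pi\Phi_1,\ \Phi_2-\Phi_2(\varnothing)\varnothing,\ (\text{right-hand side of~\eqref{eq:h}})_{j\ge3}\big).
\]
By Lemmas~\ref{le:cancel} and~\ref{le:gasket}, the true power series satisfy $\xi=\Psi$ and
\begin{equation}\label{eq:Gamma}
\Gamma:=\big(\Omega_1,\ \Omega_2-1-D,\ \Phi_1(\varnothing)-D,\ \Phi_2(\varnothing)-T\big)=0.
\end{equation}
It is important that $\Psi$ and $\Gamma$ depend on $(R,S)$ only through the numbers $\Omega_\ell$.

\begin{lemma}\label{le:contract}
There is $\epsilon>0$ such that, with $\eta=\epsilon^2$, the maps $\Psi$ and $\Gamma$ are analytic on $\mathcal O\times\{\|\xi\|<\epsilon\}\times\{\|t\|<t_1\}$. On the ball $\|\xi\|\le\epsilon/2$ the map $\xi\mapsto\Psi$ is a contraction into itself. Its fixed point is analytic in $(x,R,S,D,T,t)$.
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Let $\|\xi\|<\epsilon<1/4$. Then $\|D\varnothing+d\|<1/2$, so the series in~\eqref{eq:a} converges. That series differs by $O(\epsilon)$ from its value at $d=0$, which is a multiple of $\varnothing$. In all other terms of $a_1,a_2,a_3$, every leg is attached to one of the explicitly added vertices. So~\eqref{eq:vertex} gives
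\[
\|a_j-a_j(\varnothing)\varnothing\|\le C\epsilon.
\]
A vertex of an island that is incident to an edge uses only non-empty fragments, and hence contributes a factor at most $C\epsilon$.

There are at most $C^v$ rooted islands with $v$ vertices. Each has at most $3v$ stubs, and $|W_\ell|\le C^\ell$ by~\eqref{eq:Obound}. So for small $\epsilon$ the sums~\eqref{eq:h} and~\eqref{eq:W3} converge uniformly, and $\|\sg{\bW_3}\|\le C$. An island with an edge and at least three stubs has at least two vertices. Thus the third component of $\Psi$ has norm at most $\sum_{v\ge2}(C\epsilon)^v=O(\epsilon^2)$.

In every term of $\Phi_1$ and $\Phi_2$, the first leg is attached to an explicitly added vertex. The first two components of $\Psi$ only use fragments that contain this leg. By~\eqref{eq:vertex} they have norm $O(\eta)=O(\epsilon^2)$.

Therefore $\|\Psi\|\le\epsilon/8$ for small $\epsilon$. By Cauchy's estimate, $\|\partial_\xi\Psi\|\le1/4$ on $\|\xi\|\le\epsilon/2$. The fixed point is a uniform limit of analytic iterates.
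\end{proof}

From now on we substitute this fixed point for $\xi$. Then $\Gamma=0$ is a system of four analytic equations in $(x,R,S,D,T,t)$.

The true series solve this system for small $|x|$. Indeed, the coefficients of $\bD,\bT,\ba_j$ in size $s$ have total absolute value at most $C^s$, and $\|\sg\Delta\|\le|x|^{|\Delta|}2^{|E(\Delta)|}$. So for small $|x|$ the signatures, the sums over maps and islands, and the series~\eqref{eq:RS} all converge absolutely, uniformly in $t$. Moreover $(R,S,D,T,\xi)\to(1,0,0,0,0)$ as $x\to0$, so the true $\xi$ is the fixed point.

\subsection{The dominant singularity}

We first consider $t=0$. Since $w_0=0$, all $h_j$ vanish, and the coefficient of $\varnothing$ is multiplicative under gluing. Put $U=x^2R^3$ and $E=1+D$. By~\eqref{eq:Ocubic}, the system $\Gamma=0$ becomes $S=xR^2$ together with
\begin{equation}\label{eq:base}
E=R(1-U),\quad D=\tfrac12U(1-2U)+(xT-\tfrac12x^2)E,\quad T=\tfrac x2(D-xT+T^2).
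\end{equation}
The true solution has $D=D_0(x)$, $T=T_0(x)$ and $U(1-U)^3=x^2E^3$. So $U$ is Tutte's series~\cite{Tu} evaluated at $x^2E^3$. That series has non-negative coefficients and takes the value $1/4$ at $\tau$. By~\eqref{eq:known}, this \emph{base solution} is continuous on $|x|\le\rho$. Since $xT_0$ counts loop networks, it satisfies there
\begin{equation}\label{eq:num}
|x|\le0.32,\quad |D|,|xT|\le0.012,\quad |T|\le0.04,\quad |U|\le\tfrac14,\quad |R|\le1.35,\quad |S|\le0.6.
\end{equation}
In particular it stays in $\mathcal O$. If $U=1/4$, then $x^2E^3=\tau$. This forces $|x|=\rho$ and $E=1+D_0(\rho)$, hence $x=\pm\rho$.

\begin{lemma}\label{le:jac}
Along the base solution, $\partial\Gamma/\partial(R,S,D,T)$ is invertible for $|x|\le\rho$, $x\ne\pm\rho$. At $x=\pm\rho$, the matrix $\partial\Gamma/\partial(x,S,D,T)$ is invertible.
\end{lemma}

\begin{proof}
Let $\lambda=1+x^2/2-xT$, so that $|\lambda-1|\le0.064$. A vector in the kernel of the differential of $\Gamma$ satisfies $\dot S=R^2\dot x+2xR\dot R$ and
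\begin{align*}
\dot D&=(1-4U)\dot R-2xR^4\dot x,\\
\lambda\dot T&=\tfrac x2\dot D+\big(\tfrac12(D+T^2)-xT\big)\dot x,\\
\lambda\dot D&=\tfrac12(1-4U)\dot U+xE\dot T+(T-x)E\dot x.
\end{align*}
If $\dot x=0$, these equations give
\[
\Big(\lambda-\frac{x^2E}{2\lambda}-\frac32x^2R^2\Big)\dot D=0.
\]
By~\eqref{eq:num}, the bracket differs from $1$ by at most $0.064+0.056+0.28$. So $\dot D=\dot T=0$ and $(1-4U)\dot R=0$. This proves the first claim.

If $x=\rho$ and $\dot R=0$, then $U=1/4$ and $R=4E/3\ge4/3$. Hence $|\dot D|\ge2|\dot x|$, and
\[
\Big(\lambda-\frac{\rho^2E}{2\lambda}\Big)\dot D=E\Big(T-\rho+\frac\rho\lambda\big(\tfrac12(D+T^2)-\rho T\big)\Big)\dot x.
\]
The left side has modulus at least $1.7|\dot x|$, and the right side at most $0.4|\dot x|$. So $\dot x=0$, and the whole vector vanishes. The case $x=-\rho$ follows from the symmetry $(x,S,T)\mapsto(-x,-S,-T)$ of the system.
\end{proof}

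Let $R_c$ be the value of $R$ in the base solution at $x=\rho$. By Lemma~\ref{le:jac}, for small $t$ the solutions near that point form a smooth curve. On it, $x,S,D,T$ and $\xi$ are analytic functions of $(R,t)$.

\begin{lemma}\label{le:fold}
There is an analytic function $R_*(t)$ with $R_*(0)=R_c$ such that, along the curve, the derivatives of $x,D,T,\xi$ with respect to $R$ all vanish at $R_*(t)$. Moreover $\partial_R^2x\ne0$ there.
\end{lemma}

\begin{proof}
Let $\delta(R,t)$ be the determinant of $\partial(\Omega_1,\Omega_2)/\partial(R,S)$, computed with $\psi$ fixed and evaluated on the curve. By~\eqref{eq:Ocubic}, $\delta(R,0)=4U-1$. At $t=0$ and $R=R_c$, the linear equations in the previous proof have a solution with $\dot R=1$ and $\dot x=0$. So there $\partial_Rx=0$ and $\partial_RU=3\rho^2R_c^2\ne0$. Thus $\delta(\cdot,0)$ has a simple zero at $R_c$. It extends to an analytic family of zeros $R_*(t)$.

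At such a zero, choose $(\dot R,\dot S)\ne0$ annihilating $\Omega_1$ and $\Omega_2$. By Lemma~\ref{le:rank} it annihilates every $\Omega_\ell$. Differentiate $\xi=\Psi$ in this direction, keeping $x,D,T,t$ fixed. We get $\dot\xi=(\partial_\xi\Psi)\dot\xi$, hence $\dot\xi=0$, and then $\dot\Gamma=0$. The kernel of the differential of $\Gamma$ is the tangent line of the curve. So the tangent line is spanned by a vector with $\dot x=\dot D=\dot T=0$ and $\dot\xi=0$.

Finally, take $t=0$ and let $x\uparrow\rho$. By~\eqref{eq:known}, $\tau-x^2E^3$ has order $\rho-x$. This quantity equals $\tau-U(1-U)^3$, which has order $(U-1/4)^2$ and hence order $(R-R_c)^2$. So $\partial_R^2x\ne0$ at $t=0$, and by continuity for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
Glue the two legs of~\eqref{eq:simple} and take signatures. By~\eqref{eq:polymer} the result is the even series
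\[
\mathcal C^\bullet(x,t)=\sum_n\frac{3n\,c_n}{n!}\,\EE\big[e^{X_t(\mC_n)}\big]x^n.
\]
It is thereby expressed as an analytic function of $(x,t,D,T,d,b)$.

Let $\rho(t)$ be the value of $x$ at $R_*(t)$. By Lemma~\ref{le:fold}, $Z=\sqrt{1-x/\rho(t)}$ is a local coordinate on the curve, jointly analytic with $t$. We choose its sign so that the base solution corresponds to the principal root. By the same lemma, $x,D,T,d,b$ have no linear term in $Z$.

Fix a small $\epsilon'>0$. For small $t$ we obtain a solution of $\Gamma=0$ on the disc $|x-\rho|<3\epsilon'$ slit along $\rho(t)[1,\infty)$. The same analysis applies at $-\rho$. On the compact set $\{|x|\le\rho,\ |x\pm\rho|\ge\epsilon'\}$, Lemma~\ref{le:jac} and the implicit function theorem give a unique solution close to the base solution, for all small $t$. It is analytic in a neighbourhood of this set that does not depend on $t$. By uniqueness, these solutions agree on the overlaps, and they agree with the true series near $x=0$.

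Hence there is $\rho'>\rho$ such that, for all small $t$, the function $\mathcal C^\bullet(\cdot,t)$ extends analytically to $\{|x|<\rho'\}\setminus\pm\rho(t)[1,\infty)$. Near $\rho(t)$ it is an analytic function of $(Z,t)$ of the form
\begin{equation}\label{eq:sing}
\mathcal C^\bullet(x,t)=\gamma_0(t)+\gamma_2(t)Z^2+\gamma_3(t)Z^3+\gamma_4(t)Z^4+O(Z^5).
\end{equation}
The transfer theorem~\cite[Ch.~VI]{FS}, whose error terms are uniform in $t$, gives for even $n$
\[
[x^n]\,\mathcal C^\bullet(x,t)=\frac{3}{2\sqrt\pi}\,n^{-5/2}\rho(t)^{-n}\big(\gamma_3(t)+O(1/n)\big).
\]
The asymptotics of $c_n$ show that $\gamma_3(0)\ne0$. Dividing by the same formula at $t=0$ proves the theorem, with $\Lambda(t)=\log(\rho/\rho(t))$ and $B(t)=\log(\gamma_3(t)/\gamma_3(0))$.
\end{proof}

\subsection{Limit laws}

\begin{proof}[Proof of Corollary~\ref{co:laws}]
By Theorem~\ref{te:main} and Cauchy's estimates, each joint cumulant of $N$ equals $n\,\partial^\alpha\Lambda(0)+\partial^\alpha B(0)+O(1/n)$ for the corresponding multi-index $\alpha$. Comparison with~\eqref{eq:lln} gives $\nabla\Lambda(0)=p$. This proves (a) and the convergence in (b). The rate in (b) follows from Hwang's quasi-powers theorem~\cite[Thm.~IX.8]{FS}. For small real $t$ we have $\log\EE[e^{X_t(\mC_n)}]\le n\,t^\top p+Cn\|t\|^2+C$. Markov's inequality with $t(H)=\pm cs/n$ and $t=0$ elsewhere gives (c), since we may assume $s\le n$.

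For (d) we use a subadditivity argument. Put
\[
\overline s(a)=\lim_{\delta\downarrow0}\limsup_n\tfrac1n\log\PP(\|N/n-a\|<\delta),
\]
and define $\underline s(a)$ with $\liminf$ instead. We claim that
\[
\underline s\big(\tfrac12(a+a')\big)\ge\tfrac12\big(\overline s(a)+\overline s(a')\big).
\]
We may assume that the right side is finite. Given $\delta>0$, choose a large $m$ such that at least $m!\,\rho^{-m}e^{m(\overline s(a)-\delta)}$ graphs on $m$ vertices satisfy $\|N/m-a\|<\delta$. Choose $m'$ likewise for $a'$. Take $\lfloor(n-4)/(2m)\rfloor$ such graphs of size $m$, $\lfloor(n-4)/(2m')\rfloor$ such graphs of size $m'$, and one graph of bounded size that brings the total to $n$. Distribute the labels among them. In each graph cut the first edge that is not a bridge, and join the pieces in a ring.

The result is a simple connected cubic planar graph. Each cut changes $N$ by $O(1)$, so $N/n$ is within $2\delta$ of $(a+a')/2$ if $m,m',n$ are large. Given the oriented edge that closes the ring, the prescribed sizes determine the pieces. So each graph arises at most $3n$ times. As $c_n=n!\,\rho^{-n+o(n)}$, the claim follows.

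Taking $a=a'$ gives $\underline s=\overline s$. Since $N/n$ stays in a compact set, the large deviation principle with rate function $-\overline s$ follows from~\cite[Thm.~4.1.11]{DZ}. The rate function is lower semicontinuous and midpoint convex, hence convex. By (c) it vanishes only at $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:var}]
Let $F$ be a diagram from $\bT$. A \emph{pendant copy} of $F$ is a side of a bridge that, with the bridge as its leg, is isomorphic to $F$. The number of pendant copies is a local statistic. Its density is positive, because with positive probability the root of $\hat\mC$ lies in the loop network $\rL(F)$ (see Section~\ref{sec:range}). By Corollary~\ref{co:laws}(c),
\begin{equation}\label{eq:pendant}
\mC_n\text{ has at least $cn$ pendant copies of $F$ with probability }1-O(e^{-cn}).
\end{equation}

Fix a diagram $F_0$ from $\bT$, and a diagram $P$ from $\bD$ whose terminals are at distance more than $2k+2$. Call a simple connected cubic planar graph \emph{good} if it has a pendant copy of $PF_0$. Let $\mathcal J$ be the set of differences $X_f(G)-X_f(G')$ for good graphs $G,G'$ of equal size.

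Take such $G,G'$ with difference $j\ne0$. Removing $F_0$ from a pendant copy of $PF_0$ turns them into one-leg diagrams $F,F'$ of a common size $m$. No $k$-neighbourhood reaches across $P$. So in any cubic graph, replacing a pendant copy of $F'$ by $F$ changes $X_f$ by exactly $j$.

For $n>2m$, the sides of bridges that have $m$ vertices are pairwise disjoint and non-adjacent. Hence such a replacement does not alter the family of their vertex sets. Condition on the vertex sets of the $M$ pendant copies of $F$ or $F'$, on their outer neighbours, and on the graph outside them. The copies are then independent, each being of type $F$ with some fixed probability $q\in(0,1)$. So conditionally $X_f(\mC_n)$ is a constant plus $j\cdot\mathrm{Bin}(M,q)$. With~\eqref{eq:pendant} we obtain
\begin{equation}\label{eq:switch}
\operatorname{Var}X_f(\mC_n)\ge cn,\qquad \big|\EE[e^{i\vartheta X_f(\mC_n)}]\big|\le|1-q+qe^{i\vartheta j}|^{cn}+O(e^{-cn}).
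\end{equation}

(a) If $X_f(G)-\mu_f|G|$ is bounded, then so is the variance, and $\sigma_f=0$. If $\sigma_f=0$, then $\mathcal J=\{0\}$ by~\eqref{eq:switch}. In that case $X_f$ is constant on the good graphs of size $n$. By~\eqref{eq:pendant} and Corollary~\ref{co:laws}(a), this constant is $\mu_fn+O(1)$. Any graph becomes good if we subdivide an edge and attach $PF_0$ there. This changes $X_f$ and the size by $O(1)$, which proves (a). We have also shown that $\sigma_f>0$ if and only if $\mathcal J\ne\{0\}$.

(b) Large prisms have no triangles, whereas in their truncations every vertex lies in a triangle. For $k\ge1$, each $H\in\fU_k$ is therefore absent from one of these two families. If $p_H>0$, part (a) gives $\sigma_f>0$.

Now let $X_f$ count the copies of a graph $H$ as in the statement; we may take $k=|H|$. Let $H_0=H$ if $H$ has a cycle, and let $H_0$ be a triangle otherwise. Let $H_1$ be a subdivision of $H_0$ with girth larger than $|H|$. Let $H_2$ be $H_0$ with a path attached at a vertex of degree less than three, such that $|H_2|=|H_1|$. Both graphs have the same number of edges. At each missing half-edge of $H_i$, attach a complete binary tree of depth $|H|$ that ends in copies of $PF_0$. This gives good graphs $G_1,G_2$ of equal size.

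Subgraphs of $G_i$ that avoid $H_i$ are the same for both $i$. A connected subgraph with at most $|H|$ vertices that meets $H_i$ has all its cycles in $H_i$. If $H$ has a cycle, it follows that $G_2$ has more copies of $H$ than $G_1$.

If $H$ is a tree, then $G_1$ and $G_2$ admit equally many locally injective homomorphisms from $H$. Such a homomorphism can fail to be injective only if its image contains a cycle. So all those meeting $H_1$ are injective. Some of those meeting $H_2$ are not, since $H$ contains a path with three edges, which can be wrapped around the triangle. Hence $G_2$ has fewer copies of $H$ than $G_1$. In both cases $\mathcal J\ne\{0\}$.

(c) Let $d_f=\gcd\mathcal J$. On good graphs of size $n$, the value of $X_f$ is constant modulo $d_f$. This defines $a_n$. By~\eqref{eq:pendant}, for $j\in a_n+d_f\mathbb Z$,
\[
\PP(X_f(\mC_n)=j)=\frac{d_f}{2\pi}\int_{-\pi/d_f}^{\pi/d_f}e^{-i\vartheta j}\,\EE[e^{i\vartheta X_f(\mC_n)}]\,\mathrm d\vartheta+O(e^{-cn}).
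\]
Finitely many elements of $\mathcal J$ already have greatest common divisor $d_f$. So by~\eqref{eq:switch} the integrand is exponentially small outside any fixed neighbourhood of $0$. Inside a small neighbourhood, Theorem~\ref{te:main} shows that the characteristic function differs from $e^{i\vartheta\mu_fn-\sigma_f^2\vartheta^2n/2}$ by $O((|\vartheta|+n|\vartheta|^3+1/n)e^{-cn\vartheta^2})$. This error integrates to $O(1/n)$.
\end{proof}

\subsection{Neighbourhoods of growing radius}\label{sec:range}

We recall the following from~\cite[Thm.~1.2, Secs.~3.3 and~3.4]{St}. The largest $3$-connected component of $\mC_n$, its \emph{core}, has $V_n=\kappa n+O_p(n^{2/3})$ vertices, where $\kappa\approx0.85$. Given $V_n=2m>n/2$, the core is distributed like the dual of $\mQ_m$. Its $3m$ edges are replaced by independent copies of a Boltzmann network $\mD$, conditioned to have $n-2m$ vertices in total. Here $\mD$ takes each value $\Delta$ in $\bE$ with probability proportional to $\rho^{|\Delta|}/|\Delta|!$.

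The diagram $\mD$ has $1+3|\mD|/2$ edges, and the mean of this number is $1/\kappa$. The total size $\mathsf S_j$ of $j$ independent copies satisfies, uniformly in even $s$,
\begin{equation}\label{eq:llt}
\PP(\mathsf S_j=s)=j^{-2/3}\big(g\big(j^{-2/3}(s-j\,\EE|\mD|)\big)+o(1)\big),
\end{equation}
where $g$ is a positive continuous multiple of a $3/2$-stable density. Let $\hat\mD$ be $\mD$ biased by its number of edges, with a uniformly marked oriented edge. Then $\hat\mC$ is the dual of $\hat\mQ$ with $\hat\mD$ inserted at the root edge and independent copies of $\mD$ inserted at all other edges. Its root is the origin of the marked edge.

\begin{proof}[Proof of Theorem~\ref{te:range}]
Let $r=o(n^{1/4})$. We take $v_n,v_n'$ to be the origins of two independent uniform oriented edges of $\mC_n$. Let $i_1,i_2$ be the core edges whose networks contain them. Let $I$ be the set of core edges in the $(r+2)$-neighbourhoods of $i_1$ and $i_2$ in the core. Consider the data consisting of the core, the edges $i_1,i_2$, and the networks at $I$ with the two marked edges. Inserting networks does not decrease distances, so these data determine both $r$-neighbourhoods.

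We compare their law with a reference law. Under it the core has the same distribution, and $i_1,i_2$ are independent and uniform. The edges $i_1,i_2$ carry independent copies of $\hat\mD$, and the other edges of $I$ carry independent copies of $\mD$. By Proposition~\ref{pro:core}, the reference law produces two neighbourhoods at total variation distance $o(1)$ from $(U_r(\hat\mC),U_r(\hat\mC'))$.

On the event that $i_1\ne i_2$ and $V_n=2m>n/2$, the density of the true law with respect to the reference law is
\[
\Big(\frac{2m}{\kappa n}\Big)^2\,\frac{\PP(\mathsf S_{3m-|I|}=n-2m-s)}{\PP(\mathsf S_{3m}=n-2m)},
\]
where $s$ is the total size of the networks at $I$. Under the reference law, $|I|=o_p(n)$ by Proposition~\ref{pro:core}. Hence $s-|I|\,\EE|\mD|=o_p(n^{2/3})$. Moreover,
\[
n-2m-3m\,\EE|\mD|=n-2m/\kappa=O_p(n^{2/3}).
\]
By~\eqref{eq:llt} the density tends to $1$ in probability under the reference law. So the total variation distance between the two laws tends to zero, which proves the first assertion. The second follows by computing two moments.

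For the converse, suppose that $r_n\ge\epsilon n^{1/4}$ along a subsequence. With distances multiplied by $c\,n^{-1/4}$, the graph $\mC_n$ converges to the Brownian sphere~\cite{AFL,St2}. The diameter of the Brownian sphere is at most four times the supremum norm of its label process. Given the underlying excursion, this process is centred Gaussian with continuous paths, so its norm is arbitrarily small with positive probability. Thus $\liminf\PP(\operatorname{diam}\mC_n<\epsilon n^{1/4})>0$. On this event every $r_n$-neighbourhood in $\mC_n$ is a cubic graph. This never happens in the infinite connected graph $\hat\mC$. So both assertions fail, with $\mathcal A_n$ the set of cubic members of $\fU_{r_n}$.
\end{proof}

\section{Disconnected cubic planar graphs}

Let $\mathsf G_n$ be uniform among all simple cubic planar graphs on $\{1,\dots,n\}$.

\begin{corollary}
Theorem~\ref{te:main}, Corollary~\ref{co:laws}(a)--(c) and Theorem~\ref{te:range} also hold for $\mathsf G_n$, with the same $\Lambda$, $p$ and $\Sigma$.
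\end{corollary}

\begin{proof}
The statistic $X_t$ is additive over components. So the weighted generating function is $\exp(\mathcal C)$, where $3x\,\partial_x\mathcal C=\mathcal C^\bullet$ and $\mathcal C(0,t)=0$. It is analytic in the same slit disc as $\mathcal C^\bullet$. By~\eqref{eq:sing}, its first odd power of $Z$ is $Z^5$, with a coefficient that is non-zero for small $t$. The transfer theorem gives Theorem~\ref{te:main} with the same $\Lambda$, and Corollary~\ref{co:laws}(a)--(c) follows as before.

The largest component of $\mathsf G_n$ has $n-O_p(1)$ vertices~\cite[Sec.~4]{St}. Given its size, it is a uniform connected cubic planar graph. This transfers Theorem~\ref{te:range}.
\end{proof}

\end{document}
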